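\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[An Explicit Stably Degenerate Singularity]{A quartic in five variables is stably degenerate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of McLean and Smith that some isolated
hypersurface singularities are stably degenerate. The example is a $3\times 3$ Hankel
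determinant plus a sum of fourth powers. The proof uses only linear algebra and a Taylor
expansion along one arc.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A singularity is called \emph{stably degenerate} if it cannot be made Newton
non-degenerate by adding or removing squares of extra variables and changing coordinates
(see Definitions \ref{def:nnd} and \ref{def:stable}). Our purpose is to exhibit one.

\begin{theorem}\label{thm:main}
The polynomial
\begin{equation}\label{eq:f}
f=\det\begin{pmatrix}x_0&x_1&x_2\\ x_1&x_2&x_3\\ x_2&x_3&x_4\end{pmatrix}
+x_0^4+x_1^4+x_2^4+x_3^4+x_4^4
\end{equation}
has an isolated singularity at $0\in\bC^5$ and is stably degenerate. In particular,
stably degenerate isolated hypersurface singularities exist.
\end{theorem}

Whether such singularities exist was a question of Arnol'd from 1975
(\cite[Problem 3]{Arnold83}, \cite[Problems 1975-3, 1976-8]{Arnold04}). Stevens
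\cite{Stevens} developed a method for removing degeneracies by stabilisation, and proposed
conjectural examples where they cannot be removed. The question was settled by McLean and
Smith \cite{MS}, to whom the last sentence of Theorem \ref{thm:main} is due. Their
singularity is built from a very general abelian variety of dimension at least $16$. Their
proof combines toric resolutions in families, mixed Hodge structures on contact loci, the
Kodaira dimension of moduli spaces of abelian varieties and a countability argument. It
does not display a polynomial, although they outline an algorithm which would find one in
principle. The proof below uses none of these tools, and relies on no result from the
literature.

In outline, it runs as follows. The cubic term of a function, restricted to the kernel
$K$ of its Hessian, is an invariant of stable equivalence (Lemma \ref{lem:invariance}).
For $f$ this invariant is the determinant in \eqref{eq:f}. A critical point $p$ of the
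invariant gives an arc along which the gradient of the function vanishes to third order.
If the function is Newton non-degenerate, such an arc forces its cubic term to vanish on
the smallest coordinate subspace containing $p$ (Lemma \ref{lem:key}). But the determinant
has so many critical points that, in any coordinates, we can choose $p$ for which this
subspace contains all of $K$. The determinant would then be identically zero.

The obstruction is a stable version of a familiar one: without stabilisation, a function
is degenerate in all coordinates if its leading form has more critical points than the
coordinate hyperplanes can hold (see \cite[Section 1]{Kerner} and the first footnote of
\cite{MS}). Stabilisation can destroy that obstruction when the leading form is a quartic
(Remark \ref{rem:quartic}). Our observation is that it cannot do so when the leading form
is a cubic. The auxiliary facts are standard, and are proved here for completeness. The
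invariant of Lemma \ref{lem:invariance} is the intrinsic third derivative
\cite{Porteous}, which also arises from the splitting lemma \cite[Section 11.1]{AGV}.
Lemma \ref{lem:arc} is the easy direction of the description of non-degeneracy by integral
closure, cf.\ \cite{Yoshinaga,Saia}. Adding pure powers to make the singularity isolated
is done as in \cite[Section 3]{MS}.

All polynomials have complex coefficients.

\section{Basic Definitions}

We use the same notions as \cite{MS}. In particular, Newton polyhedra are not required to
meet the coordinate axes, and coordinate changes may be formal.

\begin{defn}[\cite{Kouchnirenko}]\label{def:nnd}
Let $g=\sum_{\nu\in S}a_\nu z^\nu$ be a polynomial in $z_1,\dots,z_N$, where
$S\subset\bN^N$ and every $a_\nu$ is non-zero. Its \emph{Newton polyhedron} $\Gamma_+(g)$
is the convex hull of $S+\bR_{\geq0}^N$. For a face $\Delta$ of $\Gamma_+(g)$, put
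$g_\Delta:=\sum_{\nu\in S\cap\Delta}a_\nu z^\nu$. The polynomial $g$ is \emph{Newton
non-degenerate} if, for every compact face $\Delta$, the polynomial $g_\Delta$ has no
critical point in $(\bC^*)^N$.
\end{defn}

\begin{defn}\label{def:stable}
Polynomials $g,h$ on $\bC^N$ are \emph{equivalent} if $h=g\circ\Phi$ for some invertible
formal change of coordinates $\Phi$ with $\Phi(0)=0$. A \emph{stabilisation} of $g$ is a
polynomial $Q(y)+g(z)$, where $Q$ is a non-degenerate quadratic form in $k\geq0$ new
variables. Two polynomials are \emph{stably equivalent} if they have equivalent
stabilisations. A polynomial is \emph{stably degenerate} if no Newton non-degenerate
polynomial is stably equivalent to it.
\end{defn}

We write $g_j$ for the homogeneous part of $g$ of degree $j$, and $\partial_i$ for
$\partial/\partial z_i$. We call $g$ \emph{singular} if $g_0=g_1=0$. This condition is
preserved by stable equivalence.

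\section{Construction of the Singularity}

Let $f$ be as in \eqref{eq:f}, and let
\[
F:=f_3=x_0x_2x_4+2x_1x_2x_3-x_0x_3^2-x_1^2x_4-x_2^3
\]
be the determinant. (It defines the secant variety of the rational normal quartic in
$\bP^4$.)

\begin{lemma}\label{lem:isolated}
The origin is an isolated critical point of $f$.
\end{lemma}

\begin{proof}
Each $\partial f/\partial x_i$ is $4x_i^3$ plus a quadratic form. So, modulo the ideal $J$
generated by these derivatives, a monomial divisible by some $x_i^3$ is congruent to a
polynomial of smaller degree. Hence $\bC[x_0,\dots,x_4]/J$ is spanned by the $3^5$
monomials with all exponents at most $2$, and $f$ has finitely many critical points.
\end{proof}

\begin{lemma}\label{lem:many}
No finite union of linear hyperplanes of $\bC^5$ contains all the critical points of $F$.
\end{lemma}

\begin{proof}
At the point $(1,s,s^2,s^3,s^4)$, $s\in\bC$, the matrix in \eqref{eq:f} has rank one. The
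partial derivatives of $F$ are linear combinations of its $2\times2$ minors, so this is a
critical point of $F$. A non-zero linear form takes the value zero at such a point for at
most four values of $s$.
\end{proof}

\section{The Residual Cubic}

\begin{defn}\label{def:cubic}
Let $g$ be a singular polynomial on $\bC^N$. Let
$B_g(u,v):=\sum_{i,j}\partial_i\partial_jg(0)\,u_iv_j$ be its Hessian at the origin, and
let $K_g\subset\bC^N$ be the kernel of this symmetric bilinear form. The \emph{residual
cubic} of $g$ is the restriction
\[
C_g:=g_3|_{K_g}:K_g\to\bC.
\]
\end{defn}

For instance, $K_f=\bC^5$ and $C_f=F$.

\begin{lemma}\label{lem:invariance}
If the singular polynomials $g$ and $h$ are stably equivalent, then $C_h=C_g\circ L$ for
some linear isomorphism $L:K_h\to K_g$.
\end{lemma}

\begin{proof}
The stabilisation $Q(y)+g(z)$ has Hessian kernel $0\times K_g$ and cubic term $g_3(z)$, so
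stabilising does not change the residual cubic. We may therefore assume that
$h=g\circ\Phi$. Write $\Phi(z)=Lz+P(z)+\cdots$, where $L$ is linear and invertible, $P$ is
homogeneous of degree two, and the omitted terms have higher degree. Since
$g_2(u+v)=g_2(u)+B_g(u,v)+g_2(v)$, we have
\[
h_2(z)=g_2(Lz),\qquad h_3(z)=g_3(Lz)+B_g\bigl(Lz,P(z)\bigr).
\]
The first equation gives $L(K_h)=K_g$. Hence the last term of the second equation vanishes
for $z\in K_h$.
\end{proof}

\section{Arcs and Newton Non-degeneracy}

The definition of non-degeneracy enters only through the next lemma.

\begin{lemma}\label{lem:arc}
Let $g=\sum_{\nu\in S}a_\nu z^\nu$ be Newton non-degenerate. Let
$\gamma=(\gamma_1,\dots,\gamma_N)$ be an arc with
\[
\gamma_i(t)=c_it^{w_i}+O(t^{w_i+1}),\qquad c_i\in\bC^*,\quad w_i\in\bZ_{>0}.
\]
If $(z_i\partial_ig)(\gamma(t))=O(t^r)$ for every $i$, then $\langle w,\nu\rangle\geq r$
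for every $\nu\in S$.
\end{lemma}

\begin{proof}
We may assume $g\neq0$. Let $m$ be the minimum of $\langle w,\cdot\rangle$ on $S$. This is
also its minimum on $\Gamma_+(g)$, and the face $\Delta$ on which it is attained is
compact because every $w_i$ is positive. From
$z_i\partial_ig=\sum_{\nu\in S}\nu_ia_\nu z^\nu$ we get
\[
(z_i\partial_ig)(\gamma(t))=t^m\,c_i\,\partial_ig_\Delta(c)+O(t^{m+1}).
\]
As $c\in(\bC^*)^N$, non-degeneracy gives an $i$ with $c_i\,\partial_ig_\Delta(c)\neq0$.
Hence $m\geq r$.
\end{proof}

For $p\in\bC^N$, let
\[
E_p:=\{z\in\bC^N\ :\ z_i=0\text{ for every $i$ such that }p_i=0\}
\]
be the smallest coordinate subspace containing $p$.

\begin{lemma}\label{lem:key}
Let $g$ be a singular Newton non-degenerate polynomial on $\bC^N$, and let $p\in K_g$ be a
critical point of $C_g$. Then $g_3$ vanishes identically on $E_p$.
\end{lemma}

\begin{proof}
The differential of $g_2$ at a point $v$ is the linear form $dg_2(v)=B_g(v,\cdot)$. Since
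$B_g$ is symmetric, the linear map $v\mapsto dg_2(v)$ has kernel $K_g$, and its image
consists of all linear forms vanishing on $K_g$. The hypothesis on $p$ says that the
linear form $dg_3(p)$ vanishes on $K_g$. So there is a vector $q\in\bC^N$ such that
\[
dg_2(p)=0,\qquad dg_2(q)+dg_3(p)=0.
\]
Consider the arc
\[
\gamma(t):=tp+t^2q+t^3(1,\dots,1).
\]
Along it,
\[
dg(\gamma(t))=t\,dg_2(p)+t^2\bigl(dg_2(q)+dg_3(p)\bigr)+O(t^3)=O(t^3),
\]
and so $(z_i\partial_ig)(\gamma(t))=O(t^4)$ for every $i$.

Each component $\gamma_i$ has order $w_i\in\{1,2,3\}$, with $w_i=1$ exactly when
$p_i\neq0$. By Lemma \ref{lem:arc}, every monomial $z^\nu$ occurring in $g$ has
$\langle w,\nu\rangle\geq4$. A cubic monomial involving only variables $z_i$ with
$p_i\neq0$ has $\langle w,\nu\rangle=3$, so it does not occur in $g$. This says that
$g_3|_{E_p}=0$.
\end{proof}

\section{Proof of the Main Theorem}

Since $C_f=F\neq0$, Theorem \ref{thm:main} is a consequence of Lemmas \ref{lem:isolated}
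and \ref{lem:many} and the following criterion.

\begin{theorem}\label{thm:criterion}
Let $h$ be a singular polynomial. Suppose that $C_h$ is not identically zero, and that its
critical points do not all lie in a finite union of linear hyperplanes of $K_h$. Then $h$
is stably degenerate.
\end{theorem}

\begin{proof}
Suppose that $h$ is stably equivalent to a Newton non-degenerate polynomial $g$ on
$\bC^N$. By Lemma \ref{lem:invariance}, $C_g$ satisfies the same hypotheses as $C_h$. Each
coordinate $z_i$ that is not identically zero on $K_g$ cuts out a hyperplane of $K_g$.
Choose a critical point $p$ of $C_g$ lying on none of these hyperplanes. Then $p_i=0$ only
if $z_i$ vanishes on all of $K_g$, which means that $K_g\subset E_p$. Lemma \ref{lem:key}
now gives $C_g=g_3|_{K_g}=0$, a contradiction.
\end{proof}

\begin{remark}
The proof is unchanged if $g$ is allowed to be a formal power series. It also applies if
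equivalence is weakened to allow multiplication by a unit $u$. Indeed
$(ug)_2=u_0g_2$ and $(ug)_3=u_0g_3+u_1g_2$, and $g_2$ vanishes on $K_g$, so this operation
only rescales the residual cubic.
\end{remark}

\section{Further Examples}

The criterion depends only on the $3$-jet, so every polynomial with the same $3$-jet as
$f$ is stably degenerate. McLean and Smith point out that their theorem, with
\cite[Corollary 3.2]{Stevens}, yields a stably degenerate polynomial of degree three in
some unknown number of variables. Completing squares, as in \cite{Stevens}, shows that ten
variables suffice.

\begin{corollary}
The cubic polynomial $F(x)+\sum_{i=0}^4\,(2y_ix_i^2-y_i^2)$ on $\bC^{10}$ has an isolated
singularity at the origin and is stably degenerate.
\end{corollary}

\begin{proof}
It equals $f(x)-\sum_{i=0}^4(y_i-x_i^2)^2$, so it is equivalent to a stabilisation of $f$
by a polynomial change of coordinates with polynomial inverse.
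\end{proof}

\begin{remark}\label{rem:quartic}
Theorem \ref{thm:criterion} has no direct analogue for leading forms of degree four. Let
$\varphi=x_1^2+x_2^2+x_3^2$. The critical locus of $\varphi^2$ is an irreducible quadric
cone, which lies in no finite union of hyperplanes. However, $\varphi^2$ is stably
equivalent to $\varphi^2-(y-\varphi)^2=2y\varphi-y^2$, and this is Newton non-degenerate
because its four exponent vectors are linearly independent.
\end{remark}

\begin{remark}
Like \cite{MS}, we have treated non-degeneracy in the sense of Kouchnirenko, and we make
no claim about the weaker conditions of Wall and Mondal reviewed in \cite{Stevens}. Our
criterion also does not decide Stevens' conjectural example
$x^5+xy^3+z^3-3x^2yz+x^4y$, whose residual cubic $z^3$ is critical only along a plane.
\end{remark}

\end{document}
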